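\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\I{{\mathcal I}}
\def\eps{\varepsilon}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[Self-similar Markov processes with stationary increments]{The Markov property for self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the real Markov processes that are self-similar and have stationary increments. Apart from straight lines, and a few mixtures whose component can be read off the position, they are the strictly stable L\'evy processes. Nothing is assumed about moments, paths or transition probabilities, and the process need not be homogeneous in time. In particular, no such process has the covariance of a fractional Brownian motion with $H\neq\frac12$. The proof goes through projections of the graph, and treats separately the cases $H>1$, $0<H<1$ and $H=1$. The statement is false for processes in the plane.
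\end{abstract}
\maketitle

\section{Introduction}

Three properties are often asked of a process that describes a scaling limit: self-similarity, stationarity of the increments, and the Markov property. A real process $(X_t)_{t\geq0}$ has the first two with index $H>0$, and is called $H$-sssi, when
$$(c^{-H}X_{ct})_{t\geq0}\qquad\text{and}\qquad(X_{a+t}-X_a)_{t\geq0}$$
have the same finite-dimensional distributions as $X$ for all $a,c>0$. These processes arise as limits of normalized sums of stationary sequences \cite{L1}; see \cite{EM} for an account. Any two of the three properties leave a lot of room, as Bessel processes, Poisson processes and fractional Brownian motions show. The strictly stable L\'evy processes have all three, and the question is whether anything else does.

For Gaussian processes the answer is classical, because the Markov property can be tested on the covariance. Fractional Brownian motion passes the test only for $H=\frac12$, although it is a functional of an infinite-dimensional Markov process \cite{CC}. McCauley, Gunaratne and Bassler \cite{MGB} assert that Markov processes scaling with $H\neq\frac12$ have nonstationary increments. Their argument, however, is for square integrable martingales, whose increments are orthogonal from the outset. Lamperti's theory \cite{L2} concerns time-homogeneous processes with regular paths. To our knowledge the general question has remained open, even for continuous processes with moments of all orders.

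We answer it for every $H>0$. By Markov we mean only that, for each $t$, the past and the future are independent given $X_t$. We show that an $H$-sssi Markov process is a strictly stable L\'evy process, a random straight line, or one of a short list of mixtures of these (Theorem \ref{main}). For $H<\frac12$ it vanishes identically.

The difficulty is that one real number can store an unlimited amount of information, so the digits of $X_t$ might record whatever is needed to predict the future. We prove that they do not. For any sssi process, the displacement over a long interval tells nothing about the increments near its end, beyond what is invariant under time shifts (Theorem \ref{forget}). This comes from a smoothing property of the map $(s,t)\mapsto(X_t-X_s)/(t-s)^H$, which holds for a different reason in each range of $H$. For $H>1$ the graph is flat at almost every point. For $H<1$ it has dimension larger than one. For $H=1$ it has dimension one, but it contains few parallelograms.

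In the last two cases we borrow from the distance set problem the method of linearizing on small squares and controlling directions by a radial projection theorem. It appears in the work of Keleti and Shmerkin \cite{KS}. The closest result of that kind is Liu's theorem on sets with equal Hausdorff and packing dimensions, for which see \cite{GLW}. The radial projection theorem we use is due to Orponen, Shmerkin and Wang \cite{OSW}.

The last section shows that in higher dimensions the position can record the entire path, so that the classification fails.

\section{The classification}

\subsection{Shifts and dilations}
Let $X$ be $H$-sssi. Using the stationarity of the increments, we extend it to negative times, with $X_0=0$, and take it to be the coordinate process on $\Omega=\R^\R$.

\begin{defi}
For $a\in\R$ and $c>0$, let
$$\tau_a\omega(t)=\omega(a+t)-\omega(a),\qquad\sigma_c\omega(t)=c^{-H}\omega(ct),$$
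and $T_aF=F\circ\tau_a$, $S_cF=F\circ\sigma_c$. Let $\T$ be the $\sigma$-field of events that are invariant under each $\tau_a$, up to null sets, and write $\bar F=E[F|\T]$. Let $\Lambda$ be the event that $X_t=tX_1$ for all rational $t$.
\end{defi}

The maps $\tau_a$ and $\sigma_c$ preserve $P$, and $S_cT_a=T_{ca}S_c$. Since $X$ is continuous in probability, both groups are strongly continuous on $L^1$ and $L^2$. The event $\Lambda$ is invariant under both. If $H\neq1$, then $X_1=0$ on $\Lambda$, since $S_2X_1=2^{1-H}X_1$ there.

Whenever we integrate in time we use a jointly measurable version of $X$. By Fubini's theorem, a property of the increments seen from time $t$ holds a.s. at $t=0$ if and only if it holds a.s. at almost every $t$. We write $|\cdot|$ for Lebesgue measure and $\|\cdot\|$ for the total variation norm.

We shall often use the following consequence of Birkhoff's theorem.

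\begin{lem}\label{rec}
Let a map preserve a probability measure, and let $A_j$ increase to a set of full measure. For almost every point there is a $j$ such that its orbit visits $A_j$ with positive frequency. In particular, the ratio of two consecutive visit times tends to $1$.
\end{lem}

Indeed, the frequency is the conditional probability of $A_j$ given the invariant $\sigma$-field, which increases to $1$. The next statement is Mautner's classical observation.

\begin{prop}\label{maut}
If $F\in L^2$ and $\bar F=0$, then $S_cF\to0$ weakly as $c\to0$.
\end{prop}

\begin{proof}
These functions form the closed span of the differences $T_aG-G$, and
$$\langle S_c(T_aG-G),K\rangle=\langle S_cG,T_{-ca}K-K\rangle\to0.\qedhere$$
\end{proof}

We also need a variant of the results of \cite{OV} and \cite{V} on degenerate paths.

\begin{prop}\label{lines}
If $P(\Lambda)=0$, then a.s. $|\{t:X_t=vt+b\}|=0$ for all $v$ and $b$.
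\end{prop}

\begin{proof}
Call a line heavy if this set has positive measure. Let $B$ be the event that the origin lies on a heavy line. Let $D_a$ be the proportion of the pairs $(s,t)\in[-a,a]^2$ with $sX_t=tX_s$.

A path has at most countably many heavy lines. The density theorem and stationarity therefore give $D_a\to1$ a.s. on $B$ as $a\to0$. But $B$ is invariant under dilations and $D_a=S_aD_1$, so $E[D_a;B]$ does not depend on $a$. Hence $D_a=1$ on $B$ for all $a$, and $B\subset\Lambda$ up to a null set. By stationarity again, almost no point of the graph lies on a heavy line. So there is no heavy line.
\end{proof}

\subsection{The displacement over a long interval}
Fix a smooth, compactly supported probability density $\psi$. Put $\delta_m=2^{-3m/2}$ and $\psi_m=\delta_m^{-1}\psi(\cdot/\delta_m)$.

\begin{defi}
Let $N\geq2$ be an integer, $I=[0,1)$ and $I'=[N,N+1)$. For a measurable function $w:I'\to[-1,1]$, let $\lambda_w$ be the image of the measure $w(t)\,ds\,dt$ on $I\times I'$ under
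$$\Phi(s,t)=\frac{X_t-X_s}{(t-s)^H}.$$
We set $e_m=\sup_w\|\lambda_w-\psi_m*\lambda_w\|$.
\end{defi}

The supremum may be restricted to a countable $L^1$-dense family, so $e_m$ is a random variable. It is bounded by $2$. Sections 3, 4 and 5 are devoted to the proof of the following fact.

\begin{prop}\label{smooth}
If $P(\Lambda)=0$, then for each $N$ we have $e_m\to0$ a.s.
\end{prop}

We draw its consequences first. For $u>0$ let $Z_u=(X_0-X_{-u})/u^H$, so that $S_cZ_u=Z_{cu}$ and $\Phi(s,t)=T_tZ_{t-s}$.

\begin{theo}\label{forget}
Let $X$ be any real $H$-sssi process. If $F\in L^1$ and $\bar F=0$, then $E[F|Z_u]\to0$ in $L^1$ as $u\to\infty$.
\end{theo}

\begin{proof}
The shifts act trivially on $\Lambda$, so $F$ vanishes there. Conditioning on $\Lambda^c$, we may assume $P(\Lambda)=0$. By approximation we may assume $|F|\leq1$. Define the signed measure
$$\rho_u(A)=E[F;Z_u\in A]=E[S_{1/u}F;Z_1\in A].$$
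We have to show that $\|\rho_u\|\to0$.

For fixed $m$, the function $\psi_m*\rho_u(x)=E[S_{1/u}F\,\psi_m(x-Z_1)]$ tends pointwise to $0$, by Proposition \ref{maut}. It is dominated by the integrable function $E\psi_m(x-Z_1)$. Hence $\|\psi_m*\rho_u\|\to0$.

Now let $w$ be a measurable version of $t\mapsto T_tS_{N/u}F$. Then
$$E\lambda_w=\int_I\int_{I'}\rho_{u(t-s)/N}\,dt\,ds.$$
Since $\|\rho_{au}-\rho_u\|\leq\|S_aF-F\|_1$, we get
$$\|E\lambda_w-\rho_u\|\leq\eta_N:=\sup_{|a-1|\leq1/N}\|S_aF-F\|_1.$$
Therefore $\|\rho_u-\psi_m*\rho_u\|\leq2\eta_N+Ee_m$ for all $u$, and $\limsup_u\|\rho_u\|\leq2\eta_N+Ee_m$. Let $m\to\infty$, then $N\to\infty$.
\end{proof}

\subsection{Statement and proof of the result}
By a stable process we mean a strictly stable L\'evy process of index $1/H$ that is not deterministic. There are none for $H<\frac12$. For $H=1$ they are the symmetric Cauchy processes with a drift added. In a mixture, some of the weights may be zero.

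\begin{theo}\label{main}
A real $H$-sssi process is Markov if and only if it has the law of one of the following:
\begin{enumerate}
\item[(a)] for $H<\frac12$, the zero process;
\item[(b)] for $H\geq\frac12$, a mixture of the zero process and one stable process;
\item[(c)] for $H>1$, a mixture of the zero process, one increasing stable process and one decreasing stable process;
\item[(d)] for $H=1$, a line $tY$ with an arbitrary random slope $Y$, or a mixture of one stable process and a line $tY$ whose slope has a law singular with respect to Lebesgue measure.
\end{enumerate}
\end{theo}

\begin{proof}
In each of these mixtures the components are Markov, and their laws at any time $t>0$ are mutually singular. The component is thus a function of $X_t$, and the mixture is Markov. Conversely, assume that $X$ is Markov.

\medskip
\emph{Step 1: given $\T$, the increments are independent.}
Let $\mathcal P=\sigma(X_t,t\leq0)$ and $\mathcal F=\sigma(X_t,t\geq0)$. Both contain $\T$ up to null sets. To see this, approximate an invariant variable by a function of finitely many coordinates, and shift that function far to the left or to the right.

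Apply the Markov property of $(X_{t-u}-X_{-u})_{t\geq0}$ at time $u$. For bounded $\mathcal F$-measurable $G$ it gives $E[G|Z_u]=E[G|X_t,-u\leq t\leq0]$. By martingale convergence,
\begin{equation}\label{mart}
E[G|Z_u]\to E[G|\mathcal P]\quad\text{in }L^1.
\end{equation}
Applying this and Theorem \ref{forget} to $G-\bar G$, we find $E[G|\mathcal P]=\bar G$. So the increments before and after time $0$ are independent given $\T$. By shifting, the same holds at every time. The increments are also stationary given $\T$.

\medskip
\emph{Step 2: on $\Lambda^c$, the conditional law $\mu$ of $X_1$ given $\T$ has a density.}
By Step 1, $\mu$ is a.s. infinitely divisible, and $X_c$ has conditional law $\mu^{*c}$ for rational $c>0$. Let $V(r)$ be the Gaussian variance of $\mu$ plus the integral of $x^2$ over $[-r,r]$ against its L\'evy measure. The dilations preserve $\T$, so
\begin{equation}\label{V}
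V(c^H)=c^{2H-1}S_cV(1),\qquad c=2^k,\ k\in\Z.
\end{equation}
The events $\{V(2^{kH})=0\}$ thus all have the same probability. They decrease to $\Lambda$ as $k\to\infty$, so $V(1)>0$ a.s. on $\Lambda^c$.

Apply Lemma \ref{rec} on $\Lambda^c$ to the map $\sigma_{1/2}$ and the events $\{V(1)\geq1/j\}$. Since $V$ is nondecreasing, \eqref{V} gives $V(r)\geq r^{2-1/H+o(1)}$ as $r\to0$. Hence, as $|\xi|\to\infty$,
$$|\hat\mu(\xi)|\leq\exp\bigl(-\tfrac14\xi^2V(1/|\xi|)\bigr)\leq\exp\bigl(-|\xi|^{1/H+o(1)}\bigr).$$
So $\mu$ has a density $p$. It is also the conditional density of $Z_1=T_{-1}X_1$.

\medskip
\emph{Step 3: on $\Lambda^c$, the $\sigma$-field $\T$ is purely atomic.}
Let $\mathcal B$ be the set of $\T$-measurable variables $G$ with $|G|\leq1_{\Lambda^c}$. It is preserved by the dilations. The random element $p$ of $L^1(\R)$ is a limit in mean of random elements taking finitely many values. Therefore $\{E[Gp]:G\in\mathcal B\}$ is totally bounded in $L^1(\R)$. For $G,G'\in\mathcal B$, \eqref{mart} gives
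$$\|G-G'\|_1=\lim_{u\to\infty}\|E[G-G'|Z_u]\|_1=\lim_{u\to\infty}\bigl\|E[(S_{1/u}G)p]-E[(S_{1/u}G')p]\bigr\|_{L^1(\R)}.$$
So any finite $\eps$-separated subset of $\mathcal B$ yields an $\eps/2$-separated subset of this totally bounded set, of the same cardinality. It follows that $\mathcal B$ is totally bounded in $L^1$. This excludes a nonatomic part, which would carry a Rademacher sequence.

\medskip
\emph{Step 4: conclusion.}
The dilations permute the atoms, and by strong continuity they fix each of them. Given an atom $B\subset\Lambda^c$, the process is therefore self-similar with stationary independent increments. It is thus a stable process \cite[\S13]{Sa}. Moreover
$$\|E[1_B|Z_1]-1_B\|_1=\|E[1_B|Z_u]-1_B\|_1\to0,$$
so $B$ is determined by $Z_1$. Hence the laws of $X_1$ given the different atoms, and given $\Lambda$, are mutually singular.

The law at time $1$ of a stable process is equivalent to Lebesgue measure on $\R$, except when $H>1$ and the process is monotone. In that case it is equivalent to Lebesgue measure on the positive or the negative half-line \cite{Z}. So there is at most one atom, unless $H>1$ and there are exactly two, one increasing and one decreasing. If $H=1$ and there is an atom, the slope on $\Lambda$ must have a singular law. This is the announced list.
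\end{proof}

\begin{cor}
Let $X$ be sssi and Markov, with $P(\Lambda)=0$. If $X$ has finite variance, or if it has continuous paths, then it is a multiple of Brownian motion.
\end{cor}

Remark: For instance, no Hermite process of any order is Markov, since these processes have finite variance and index $H\in(\frac12,1)$. No knowledge of their conditional laws is needed.

In the next three sections we assume $P(\Lambda)=0$ and prove Proposition \ref{smooth}.

\section{The case $H>1$}

\subsection{The flatness of the graph}
We have no moments, so the Borel--Cantelli lemma is not available. We use instead the recurrence argument behind Tanny's zero-one law \cite{T}.

\begin{prop}\label{holder}
Let $1<\beta<H$. Almost surely, almost all of $\R$ is covered by countably many measurable sets, on each of which $X$ is H\"older continuous with exponent $\beta$.
\end{prop}

\begin{proof}
Let $r_k$ be the least $r\geq0$ such that
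$$|\{s:|s|\leq2^{-k},\ |X_s|>r\}|\leq2^{-k-2}.$$
A measurable function is approximately continuous almost everywhere, so $r_k\to0$ a.s. Apply Lemma \ref{rec} to $\sigma_{1/2}$ and $A_j=\{r_k\leq1\text{ for all }k\geq j\}$. Since $r_k\circ\sigma_{2^{-i}}=2^{iH}r_{k+i}$, a visit to $A_j$ at a time $i\leq k-j$ gives $r_k\leq2^{-iH}$. We can take $i=k-o(k)$, so $r_k\leq2^{-k\beta}$ for all large $k$.

The same holds for the increments seen from almost every time. Let $t$ and $t'$ be two times at which it holds for all $k\geq k_0$. Suppose $2^{-k-1}<|t-t'|\leq2^{-k}$ with $k\geq k_0$. The intervals of radius $2^{-k}$ around $t$ and $t'$ share a length at least $2^{-k}$. So there is an $s$ with $X_s$ within $2^{-k\beta}$ of both $X_t$ and $X_{t'}$, and $|X_t-X_{t'}|\leq2^{1+\beta}|t-t'|^\beta$.
\end{proof}

\subsection{Proof of the result}
Fix $t\in I'$, and let $\lambda^t$ be the image of Lebesgue measure on $I$ under $\Phi(\cdot,t)$. For $s,s'\in I$ in one of the sets of Proposition \ref{holder},
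$$\Phi(s,t)-\Phi(s',t)=(X_t-X_s)\bigl((t-s)^{-H}-(t-s')^{-H}\bigr)+O(|s-s'|^\beta).$$
By Proposition \ref{lines}, $X_s\neq X_t$ for almost every $s$. So almost all of $I$ splits into countably many pieces, on each of which $|\Phi(s,t)-\Phi(s',t)|\geq c|s-s'|$ for some $c>0$. Hence $\lambda^t$ is absolutely continuous, and by dominated convergence
$$e_m\leq\int_{I'}\|\lambda^t-\psi_m*\lambda^t\|\,dt\to0.$$
This proves Proposition \ref{smooth} for $H>1$.\qed

\section{The case $0<H<1$}

The first two subsections are valid for $0<H\leq1$, and will serve again in Section 5.

\subsection{The dimension of the graph}

\begin{defi}
Let $I_k(t)$ be the dyadic interval of length $2^{-k}$ that contains $t$, and let
$$L_k(t,r)=|\{s\in I_k(t):|X_s-X_t|<r\}|.$$
On $\Omega\times[0,1)$ define $R(\omega,t)=(\sigma_{1/2}\tau_{i/2}\omega,\,2t-i)$, where $i=\lfloor2t\rfloor$.
\end{defi}

The map $R$ preserves $P\otimes dt$, and $R^k$ rescales the path on $I_k(t)$ to the unit interval. We denote its invariant $\sigma$-field by $\I$. The next proof follows the scheme used by Feng and Hu \cite{FH} for iterated function systems.

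\begin{prop}\label{dim}
Almost surely, for almost every $t$,
$$L_m(t,2^{-m})=2^{-m(\alpha(t)+o(1))},$$
where $1<\alpha(t)\leq1/H$ if $H<1$, and $\alpha(t)=1$ if $H=1$.
\end{prop}

\begin{proof}
It is enough to consider $t\in[0,1)$. Let $\nu_0$ and $\nu_1$ be the occupation measures of $X$ on the two halves of $[0,1)$, and $\nu=\nu_0+\nu_1$. Put
$$g_r=\log\frac{L_0(t,r)}{L_1(t,r)}\geq0.$$
By differentiation of measures, $g_r$ tends almost everywhere, as $r\to0$, to $g=-\log\frac{d\nu_i}{d\nu}(X_t)$, where $i=\lfloor2t\rfloor$. A finite cover by intervals has a subcover of multiplicity two, which gives $|\{t:\sup_rg_r>x\}|\leq4e^{-x}$. So $\sup_rg_r$ is integrable.

Let $n=\lceil m/H\rceil$ and $h=E[g|\I]$. We claim that
\begin{equation}\label{maker}
\log\frac{L_m(t,2^{-m})}{L_n(t,2^{-m})}=\sum_{k=m}^{n-1}g_{2^{kH-m}}\circ R^k=(n-m)h+o(m).
\end{equation}
The first equality is a telescoping sum. The second is Maker's argument. Given $\eta>0$, we have $2^{kH-m}\leq\eta$ in all but boundedly many terms, and the exceptional terms are $o(m)$ by integrability. In the other terms, replacing $g_r$ by $g$ costs at most $\sup_{r\leq\eta}|g_r-g|$. The conditional expectation of this variable given $\I$ tends to $0$ with $\eta$, so Birkhoff's theorem gives \eqref{maker}.

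Next, for $j\geq n$,
$$2^{-n}\geq L_n(t,2^{-m})\geq L_j(t,2^{-jH})=2^{-j}L_0(\cdot,1)\circ R^j.$$
As $L_0(t,1)>0$ almost everywhere, Lemma \ref{rec} gives $L_n(t,2^{-m})=2^{-n+o(n)}$. So the exponent exists, and
$$\alpha=1+\Bigl(\frac1H-1\Bigr)\Bigl(1-\frac h{\log2}\Bigr).$$

It remains to show that the invariant set $A=\{h\geq\log2\}$ is null. As in Kakutani's random ergodic theorem, $A$ does not depend on $t$. Indeed $1_A$ is fixed by the transfer operator of $R$. The $k$-th power of this operator sends functions of $\omega$ and $I_k(t)$ to functions of $\omega$ alone, and such functions approximate $1_A$. Thus $A=A_0\times[0,1)$, where $A_0$ is invariant under both maps $\sigma_{1/2}\tau_{i/2}$.

Now $\int_0^1g\,dt$ is the $\nu$-average of the entropy of the pair $(d\nu_0/d\nu,d\nu_1/d\nu)$. It is at most $\log2$, with equality only if $\nu_0=\nu_1$. Its mean on $A_0$ is at least $\log2$, so $\nu_0=\nu_1$ a.s. on $A_0$. By invariance, all dyadic intervals in $[0,1)$ then have the same normalized occupation measure. The density theorem forces $X$ to be constant almost everywhere on $[0,1)$. By Proposition \ref{lines}, $P(A_0)=0$.
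\end{proof}

\subsection{The linearization}
We use the following theorem \cite[Corollary 2.22]{OSW}.

\medskip
\emph{Let $\mu_1,\mu_2$ be probability measures on $\R^2$ with disjoint compact supports. Suppose that both give mass $O(r)$ to discs of radius $r$, and mass zero to lines. For all $\eps,\gamma\in(0,1)$ there are a constant $K$ and a Borel set $G$, with $\mu_1\otimes\mu_2(G)\geq1-\gamma$, such that
$$\mu_2\{y\in T:(x,y)\in G\}\leq Kr^{1-\eps}$$
for every $x$, every $r>0$ and every strip $T$ of width $r$ containing $x$.}

\medskip
The hypothesis in \cite{OSW} is that sufficiently thin strips have small mass, which follows from ours by compactness.

From now on we fix a typical path, and constants may depend on it. Let $v(s,t)=(X_t-X_s)/(t-s)$.

\begin{lem}\label{tubes}
Let $\eps>0$. For almost every $(s,t)\in I\times I'$ and all small enough $r$,
\begin{equation}\label{thin}
|\{t'\in I':|v(s,t')-v(s,t)|\leq r\}|+|\{s'\in I:|v(s',t)-v(s,t)|\leq r\}|\leq r^{1-\eps}.
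\end{equation}
\end{lem}

\begin{proof}
Lift Lebesgue measure on $I\cap\{|X|\leq M\}$ and on $I'\cap\{|X|\leq M\}$ to the graph, and normalize. By Proposition \ref{lines} the theorem applies to these measures; we use it with $\eps/2$.

For fixed $s$, let $\rho$ be the image of Lebesgue measure on $I'$ under $v(s,\cdot)$. Let $\rho_G\leq\rho$ be the part that comes from $G$. Then $\rho_G$ gives mass $O(r^{1-\eps/2})$ to intervals of radius $r$. At $\rho_G$-almost every centre, the ratio of the $\rho$-mass to the $\rho_G$-mass of these intervals stays bounded as $r\to0$. This bounds the first term at almost every pair coming from $G$. Let $\gamma\to0$ and $M\to\infty$, and then exchange $I$ and $I'$.
\end{proof}

For measurable $E\subset I$ and $E'\subset I'$, define $e_m(E,E')$ like $e_m$, with $E\times E'$ in place of $I\times I'$. It is subadditive under partitions of either set, and at most $2|E||E'|$. So it suffices to prove $e_m(E,E')\to0$ for the members of countable partitions of almost all of $I$ and $I'$. Every condition that we impose on $E$ and $E'$ will pass to subsets, so countable covers will do as well. The first condition is that $X$ is bounded on $E\cup E'$.

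Fix $\eps,r_0>0$, and let $\Gamma$ be the set of $(s,t)\in E\times E'$ that satisfy \eqref{thin} for all $r\leq r_0$. For large $m$, write $\ell=2^{-m}$ and $\delta=\delta_m=\ell^{3/2}$.

\begin{defi}
A cell of $E$ is a nonempty set $Q$ consisting of the $s\in E$ for which $(s,X_s)$ lies in a given dyadic square of side $\ell$. We let $Q^*$ be the set of all $s\in I$ for which $(s,X_s)$ lies in this square or in one of its two vertical neighbours. Cells $Q'$ of $E'$ are defined likewise. The pair $(Q,Q')$ is good if $Q\times Q'$ meets $\Gamma$.
\end{defi}

Each time belongs to at most three sets $Q^*$, and
\begin{equation}\label{cells}
|Q|\leq L_m(s,\ell)\leq|Q^*|\qquad\text{for }s\in Q.
\end{equation}
For each good pair choose $(s_0,t_0)\in\Gamma\cap(Q\times Q')$, and put $v_{QQ'}=v(s_0,t_0)$. For every $Q$ and every real $v$,
\begin{equation}\label{overlap}
\sum_{Q':\ |v_{QQ'}-v|\leq\ell}|Q'^*|\leq C\ell^{1-\eps},
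\end{equation}
and likewise with $Q$ and $Q'$ exchanged. Indeed, take the point $(s_0,t_0)$ of any one pair in the sum. All the times $t'$ in all these sets $Q'^*$ satisfy $|v(s_0,t')-v(s_0,t_0)|\leq C\ell$, so \eqref{thin} applies.

Introduce the Fourier transforms
$$\hat Q(\xi,v)=\int_Qe^{i\xi(X_s-Hvs)}ds,\qquad\hat Q'(\xi,v)=\int_{Q'}w(t)e^{i\xi(X_t-Hvt)}dt.$$
Let $W(x)=x^2/(1+x^2)^3$ and $d\mathbf n=W(\delta\xi)\,d\xi\,dv$. Here $v$ is restricted to a fixed bounded interval containing all the intervals $[v_{QQ'}-1,v_{QQ'}+1]$. In the variables $\xi$ and $\zeta=Hv\xi$ we have $|\zeta|\leq C|\xi|$, and therefore
\begin{equation}\label{jac}
d\mathbf n\leq\frac{C\delta\,d\xi\,d\zeta}{(1+\delta^2\xi^2)(1+\delta^2\zeta^2)}.
\end{equation}
Finally, set
$$\Sigma_m=\sum_{(Q,Q')\text{ good}}\Bigl(\int_{|v-v_{QQ'}|\leq\ell}|\hat Q|^2|\hat Q'|^2\,d\mathbf n\Bigr)^{1/2}.$$

\begin{prop}\label{lin}
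Suppose that for some $\eps>0$ and every $r_0>0$ there are $c,C>0$ such that $\Sigma_m\leq C\ell^c$ for all large $m$, uniformly in $w$. Then $e_m(E,E')\to0$.
\end{prop}

\begin{proof}
Let $\Gamma_m$ be the union of the good products $Q\times Q'$. These sets decrease with $m$ and contain $\Gamma$. Let $\lambda$ and $\lambda^m$ be the images under $\Phi$ of $w(t)\,ds\,dt$ on $E\times E'$ and on $\Gamma_m$. With $\gamma=|(E\times E')\setminus\Gamma|$, we have $\|\lambda-\lambda^m\|\leq\gamma$ and $\sum_m\|\lambda^{m+1}-\lambda^m\|\leq\gamma$.

Let $\chi_m=\psi_{m+1}-\psi_m$. We telescope the sequence $\psi_m*\lambda^m$, and use the lower semicontinuity of the norm under the weak convergence $\psi_m*\lambda\to\lambda$. This gives
\begin{equation}\label{tele}
\|\lambda-\psi_k*\lambda\|\leq3\gamma+\sum_{m\geq k}\|\chi_m*\lambda^m\|.
\end{equation}

On a good product, and for any $v$ with $|v-v_{QQ'}|\leq\ell$, Taylor's formula gives
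$$\Phi(s,t)=\mathrm{const}+(t_0-s_0)^{-H}\bigl[(X_t-Hvt)-(X_s-Hvs)\bigr]+O(\ell^2).$$
Since $\|\chi_m'\|_1\leq C/\delta$, dropping all the remainders changes $\chi_m*\lambda^m$ by at most $C\ell^2/\delta=C\ell^{1/2}$ in norm.

The contribution of the pair $(Q,Q')$ is then a function supported in an interval of length $C\ell$. We have $|\hat\chi_m(\xi)|^2\leq CW(\delta\xi)$, and $(t_0-s_0)^{-H}$ is bounded above and below. By the Cauchy--Schwarz inequality and Plancherel's theorem, the squared $L^1$ norm of this contribution is at most
$$C\ell\int W(\delta\xi)\,|\hat Q(\xi,v)|^2|\hat Q'(\xi,v)|^2\,d\xi.$$
For each pair choose a $v$ at which this is at most its average over $|v-v_{QQ'}|\leq\ell$. We obtain $\|\chi_m*\lambda^m\|\leq C\ell^{1/2}+C\Sigma_m$.

By \eqref{tele}, $\limsup_ke_k(E,E')\leq3\gamma$. By Lemma \ref{tubes}, $\gamma\to0$ as $r_0\to0$.
\end{proof}

\subsection{Proof of the result}
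Let $H<1$. By Proposition \ref{dim} we may assume that, for some rational $\alpha>1$, some $m_0$, and $\eps=(\alpha-1)/8$,
$$2^{-m(\alpha+\eps)}\leq L_m(s,2^{-m})\leq2^{-m(\alpha-\eps)}\qquad(s\in E,\ m\geq m_0).$$
By \eqref{cells}, $E$ has at most $3\ell^{-\alpha-\eps}$ cells. The upper bound, used for squares of side about $\delta$, gives together with \eqref{jac}
$$\int|\hat Q|^2d\mathbf n\leq\frac C\delta\int_Q\int_Qe^{-(|s-s'|+|X_s-X_{s'}|)/\delta}\,ds\,ds'\leq C|Q|\,\delta^{\alpha-1-\eps}.$$
We have $|\hat Q'|\leq|Q'|$ and $\sum|Q'|\leq1$. Apply the Cauchy--Schwarz inequality in $Q'$, then \eqref{overlap}, then the Cauchy--Schwarz inequality in $Q$:
$$\Sigma_m\leq C\sum_Q\Bigl(\ell^{1-\eps}\int|\hat Q|^2d\mathbf n\Bigr)^{1/2}\leq C\bigl(\ell^{1-\alpha-2\eps}\,\delta^{\alpha-1-\eps}\bigr)^{1/2}=C\ell^{(\alpha-1-7\eps)/4}.$$
The exponent is positive. By Proposition \ref{lin}, this proves Proposition \ref{smooth} for $H<1$.\qed

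\section{The case $H=1$}

\subsection{The parallelograms in the graph}
Now $\alpha=1$, and the last estimate gives nothing. The gain will come from fourth moments, which count parallelograms. As in the additive energy bound of Dyatlov and Zahl \cite{DZ}, we gain a constant factor at many scales.

For $(t_1,t_2,t_3)\in\R^3$, write $t_4=t_2+t_3-t_1$ and
$$\Delta f=f(t_1)-f(t_2)-f(t_3)+f(t_4).$$

\begin{prop}\label{energy}
Almost surely, almost all of $[0,1)$ is covered by countably many measurable sets $E$ with the following property. There are $c,C>0$ such that, for every dyadic interval $J$ of length $\ell=2^{-m}$,
\begin{equation}\label{par}
|\{(t_1,t_2,t_3):t_1,\dots,t_4\in E\cap J,\ |\Delta X|\leq\ell^{4/3}\}|\leq C\ell^{3+c}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal C_k$ be the partition of $\R^3$ according to $I_k(t_1),\dots,I_k(t_4)$. The partition $\mathcal C_0$ cuts the unit cube into three polyhedra. The atoms of $\mathcal C_k$ are their integer translates, scaled by $2^{-k}$. For measurable $f$ on $[0,1)$ put
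$$\kappa(f)=\inf\frac1{|A|}\int_A\min\bigl(1,|f(t_1)-f_2(t_2)-f_3(t_3)+f_4(t_4)|\bigr),$$
where the infimum is over these three polyhedra $A$ and all measurable $f_2,f_3,f_4$. The functional $\kappa$ is continuous for convergence in measure.

Suppose $\kappa(f)=0$. Then a sequence of such combinations tends to $0$ in measure on a cube. Taking successive differences along $(h,h,0)$ and $(h',0,h')$ eliminates $f_2,f_3,f_4$. Thus
$$f(t+h+h')-f(t+h)-f(t+h')+f(t)=0$$
for all small $h,h'$ and almost all $t$ in an interval, so $f$ is almost everywhere affine on an interval. By Proposition \ref{lines}, $\kappa(X)>0$ a.s.

Let $X^k_t$ be the lowest median of $X$ on $I_k(t)$. By the density theorem $X^k\to X$ almost everywhere, so $\kappa(X^k)\to\kappa(X)$. Put $K=|X_t-X^0_t|$, so that $K\circ R^k=2^k|X_t-X^k_t|$. For almost every $(\omega,t)$ we can choose a rational $\eta>0$ with $P(\kappa(X)>2\eta\,|\,\I)>\frac12$, and then an integer $b\geq1$ with
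$$P(\kappa(X^b)>2\eta\,|\,\I)>\tfrac12,\qquad P(K>2^b\eta/8\,|\,\I)<\eta/16.$$
Consider the integers $k\in[m,5m/4)$, and let $n$ be their number. By Birkhoff's theorem, for all $m$ beyond some $m_0$:
\begin{enumerate}
\item[(i)] at least $n/2$ of them satisfy $\kappa(X^b)\circ R^k>2\eta$;
\item[(ii)] at most $\eta n/16$ of them satisfy $|X_t-X^{k+b}_t|>2^{-k}\eta/8$.
\end{enumerate}
We take for $E$ the set of all $t$ at which this holds with given $\eta,b,m_0$.

Fix the path, and let $\mathbb Q$ be the uniform probability on the atom $\{t_1,\dots,t_4\in J\}$ of $\mathcal C_m$. The event
$$D_k=\{|\Delta X^{k+b}|>2^{-k}\eta\}$$
is $\mathcal C_{k+b}$-measurable. Let $q_k=\mathbb Q(D_k|\mathcal C_k)$. By the definition of $\kappa$, we have $q_k\geq\eta$ whenever $\kappa(X^b)\circ R^k>2\eta$ at $t_1$.

Take a point of the set in \eqref{par}, with $m$ large. By (i), $\sum_kq_k\geq\eta n/2$. Since $\ell^{4/3}\leq2^{-k}\eta/2$, the event $D_k$ can occur only if $|X_{t_i}-X^{k+b}_{t_i}|>2^{-k}\eta/8$ for some $i\leq4$. So (ii) gives $\sum_k1_{D_k}\leq\eta n/4$, and hence
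$$\sum_k(q_k-1_{D_k})\geq\eta n/4.$$
Along each residue class of $k$ modulo $b$, the terms are martingale differences bounded by $1$. By Azuma's inequality the last event has $\mathbb Q$-probability at most $b\,e^{-c'n}\leq C\ell^c$.
\end{proof}

\subsection{Proof of the result}
By stationarity, Proposition \ref{energy} also holds on $I'$. So we may assume that $E$ and $E'$ both satisfy \eqref{par}, with the same $c$. Put $\eps=c/6$. After a further partition, Proposition \ref{dim} lets us assume that $L_m(\cdot,\ell)\geq\ell^{1+\eps}$ on $E\cup E'$ for all large $m$.

By \eqref{cells}, each of the two sets has at most $3\ell^{-1-\eps}$ cells, and the sum in \eqref{overlap} has at most $C\ell^{-2\eps}$ terms.

We drop the factor $(1+\delta^2\zeta^2)^{-1}$ from \eqref{jac}, apply Plancherel's theorem in $\zeta$, and integrate in $\xi$. This gives
$$\int|\hat Q|^4d\mathbf n\leq C\int_{t_1,\dots,t_4\in Q}e^{-|\Delta X|/\delta}\,dt_1\,dt_2\,dt_3\leq C\ell^{3+c}.$$
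The last step uses \eqref{par}; outside the set in \eqref{par} the integrand is at most $\exp(-\ell^{-1/6})$. The same bound holds for $\hat Q'$, since $|w|\leq1$.

For a good pair, let $a_{QQ'}$ and $a'_{QQ'}$ be the integrals of $|\hat Q|^4$ and $|\hat Q'|^4$ against $\mathbf n$ over $|v-v_{QQ'}|\leq\ell$. Each of the sums $\sum a_{QQ'}$ and $\sum a'_{QQ'}$ is at most
$$C\ell^{-2\eps}\,\ell^{-1-\eps}\,\ell^{3+c}=C\ell^{2+c-3\eps}.$$
There are at most $9\ell^{-2-2\eps}$ pairs. The Cauchy--Schwarz and H\"older inequalities give
$$\Sigma_m\leq\sum(a_{QQ'}a'_{QQ'})^{1/4}\leq C\ell^{-1-\eps}\bigl(\ell^{2+c-3\eps}\bigr)^{1/2}=C\ell^{(c-5\eps)/2}.$$
Proposition \ref{lin} applies, and Proposition \ref{smooth} is now proved for every $H$.\qed

\section{Higher dimensions}

In $\R^d$, a stable process run along a random line is an obvious further mixture. We show that there are also examples that are not mixtures of L\'evy processes at all. We superpose jump processes over all scales, as in \cite{V}. We choose the jumps at random, so as to use the covering argument of the probabilistic embedding theorem of \cite{BGS}.

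\begin{theo}
Let $H>0$ and $d>\max(2/H,\,1+1/H)$. There is an $H$-sssi process in $\R^d$ whose whole path is a.s. a measurable function of $X_t$, for each $t>0$. It is Markov, and it is not a mixture of L\'evy processes. In particular, such a process exists in the plane for every $H>1$.
\end{theo}

\begin{proof}
Let $(\theta_k)_{k\in\Z}$ be independent fair bits. Let $\lambda$ be independent of them, with $\log_2\lambda$ uniform on $[0,1)$. Put
$$n_k=\sum_{j\geq0}\theta_{k-j}2^j\in\Z_2,\qquad u_k=\sum_{j\geq1}\theta_{k+j}2^{-j}\in[0,1],$$
where $\Z_2$ is the ring of $2$-adic integers. Define signed measures on $\Z_2$ by
$$M_t=\sum_{k\in\Z}(2^k\lambda)^{-H}\bigl(\delta_{n_k+\lfloor u_k+2^k\lambda t\rfloor}-\delta_{n_k}\bigr),$$
where $\delta_n$ now denotes a Dirac mass. Almost surely the terms vanish for $k$ near $-\infty$, so $M_t$ is finite.

A time shift by $a$ amounts to adding $\lambda a$, with carries, to the formal expansion $\sum\theta_k2^{-k}$. This preserves the law of the digits. A dilation multiplies $\lambda$ by a constant, and doubling $\lambda$ amounts to shifting the digits. So $X_t=\int\varphi\,dM_t$ is $H$-sssi for every continuous $\varphi:\Z_2\to\R^d$.

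Almost surely no $n_k$ is rational, and then $n_k-n_j\notin\Z$ for $k\neq j$. Atoms coming from different $k$ are thus distinct, and the terms with $k\geq0$ do not vanish at $t=1$. So the negative atoms of $M_1$ determine $\omega=(\lambda,\theta)$ on a Borel set $\Omega'$ of full measure.

Now take
$$\varphi(n)=\sum_{j\geq0}\eta^jY_{j,\,n\bmod2^j},$$
where the $Y_{j,r}$ are independent and uniform in $[-1,1]^d$. We choose $\eta>0$ so small that
$$D:=\frac1H+\max\Bigl(1,\frac1H\Bigr)+\frac1{\log_2(1/\eta)}<d.$$
Let $\Omega'_a$ be the part of $\Omega'$ on which the terms of $M_1$ with $k<-a$ vanish. Given $\eps$, let $K$ and $J$ be the least integers with $2^{-KH}\leq\eps$ and $\eta^J\leq\eps$. On $\Omega'_a$, and uniformly in the $Y_{j,r}$, the vector $X_1$ is determined up to $O(\eps)$ by three data: the digits $\theta_k$ with $-a-J\leq k\leq K$, the value of $\lambda$ to within $\min(\eps,2^{-K})$, and the integer $\lfloor u_K+2^K\lambda\rfloor$. These data divide $\Omega'_a$ into $O(\eps^{-D})$ classes.

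Fix $\omega\in\Omega'$. Every other point of $\Omega'$ belongs to one of the countably many sets
$$U=\{\omega'\in\Omega'_a:|(M_1(\omega')-M_1(\omega))(r+2^j\Z_2)|\geq1/i\}.$$
Choose a representative $\omega''\in U$ in each class that meets $U$. If $X_1(\omega')=X_1(\omega)$ for some $\omega'\in U$, then $|X_1(\omega'')-X_1(\omega)|=O(\eps)$ for some representative. The coefficient of $Y_{j,r}$ in this difference is at least $\eta^j/i$ in absolute value. So the event has probability $O(\eps^{d-D})$ over the choice of $\varphi$, and this tends to $0$ with $\eps$.

The set of pairs $(\varphi,\omega)$ for which some $\omega'\neq\omega$ in $\Omega'$ gives the same value of $X_1$ is analytic, so Fubini's theorem applies to it. For almost every $\varphi$, the map $\omega\mapsto X_1$ is therefore injective on a Borel set of full measure, and its inverse is measurable. Fix such a $\varphi$. The path is a function of $X_1$, and by scaling it is a function of $X_t$ for each $t>0$. The Markov property follows.

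In a mixture of L\'evy processes, $X_2-X_1$ can be a function of $X_1$ only if the paths are straight lines. But then $X_1$ would be invariant under time shifts, contrary to injectivity.
\end{proof}

Remark: For $H<\frac12$ the $k$-th term of $X_1$ has $L^2$ norm $O(2^{-kH}\min(1,2^{k/2}))$, which is summable. Each coordinate of this Markov process then has, up to a constant, the covariance of fractional Brownian motion. By Theorem \ref{main}, this cannot happen for a real process.

\end{document}
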